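\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On the Exponent of Weakly Group-Theoretical Hopf Algebras}
\author{Claude}
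\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The exponent $\exp(H)$ of a finite-dimensional semisimple and cosemisimple Hopf algebra $H$ is the least $e\ge1$ such that $\sum h^{(1)}\cdots h^{(e)}=\varepsilon(h)1$ for all $h\in H$. For a group algebra it is the exponent of the group. Kashina's conjecture, which goes back to 1999, says that $\exp(H)$ always divides $\dim H$ [Ka1, Ka2]. Etingof and Gelaki showed that it divides $(\dim H)^3$ [EG2], and in characteristic zero the two numbers have the same prime factors [KSZ]. For group-theoretical $H$, Natale obtained the bound $(\dim H)^2$ [Na1], and Li recently proved the conjecture itself [Li]. Semisimple Hopf algebras need not be group-theoretical [Ni]. All known ones, however, are \emph{weakly group-theoretical}: their representation categories are Morita equivalent to nilpotent fusion categories [ENO2].

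In this paper we prove Kashina's conjecture for every weakly group-theoretical semisimple and cosemisimple Hopf algebra, over any field (Theorem 5.1). It therefore holds, with no further hypothesis, in all dimensions $p^aq^b$ and in all dimensions below $84$ (Corollaries 5.2 and 5.3). We do not prove the conjecture for arbitrary $H$. Our theorem shows that a counterexample would produce an integral fusion category which is not weakly group-theoretical. Whether such a category exists is asked in [ENO2, Question 2].

We follow the plan of Etingof and Gelaki [EG1], which is to settle the question in characteristic zero and to reach the other characteristics by lifting to Witt vectors. In characteristic zero the exponent is the order of the twist of $\Rep(D(H))$, and we study it one prime $p$ at a time. In Theorems 2.1 and 2.2 we replace $\Rep(D(H))$ by a category governed by a group of order equal to the $p$-part of $\dim H$. In Theorem 2.3 we show that its twists behave as if they came from a $3$-cocycle on this group. The main tool here is the congruence property of the modular representation. In Proposition 3.1 we use the integrals of $H$ and $H^*$ to factorize the group, and in Theorem 3.2 we deduce the conjecture. To pass to positive characteristic the hypothesis has to be lifted together with $H$. This is done in Theorem 4.2 by the method of [EG1], since the obstructions again lie in a cohomology group that vanishes.

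\section{The modular representation}

In Sections 1--3 the ground field is $\C$, $H$ is a semisimple Hopf algebra of dimension $n$, and $\cZ=\Rep(D(H))$. For a prime $p$ we write $N_p$ for the $p$-part of a positive integer $N$, and $z_p$ for the $p$-primary component of a root of unity $z$. We use the terminology of [EGNO].

The category $\cZ$ is modular. The dimension $d_X$ of an object is its dimension as a vector space, and the twist $\theta$ is given by the inverse of the Drinfeld element. The global dimension is $n^2$ and the Gauss sum $\sum_X d_X^2\theta_X$ is $n$ [Mu]. Let $e(\cD)$ denote the order of the twist of a modular category $\cD$. By [EG2, Theorem 2.5],
\[
\exp(H)=e(\cZ). \tag{1.1}
\]

By an \emph{\'etale algebra} in $\cD$ we mean a commutative separable algebra $R$ with $\Hom(\one,R)=\C$ and $\theta_R=\mathrm{id}$. The category $\cD^0_R$ of local $R$-modules is modular, and we call it a \emph{condensation} of $\cD$. The twist of a local module is the twist of the underlying object, so $e(\cD^0_R)$ divides $e(\cD)$. An \'etale algebra in $\cD^0_R$ is also \'etale in $\cD$, with the same local modules [DMNO, Section 3].

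From now on $\cD$ denotes a condensation $\cZ^0_R$ of $\cZ$. Its global dimension is $(n/\dim R)^2$ and its Gauss sum is $n/\dim R$ [KO, Theorem 4.5]. The image of an integral fusion category under a surjective tensor functor is integral. Hence $\cD$ is integral, and so is the category of modules over any \'etale algebra in $\cD$.

Let $\Gr(\cD)$ be the complexified Grothendieck group, with the simple objects as an orthonormal basis. Let $s$ be the unitary $S$-matrix in the convention of [BK, Section 3.1], and let $t=\diag(\theta_X)$. The matrix $s$ is symmetric, $s_{\one X}=d_X/\sqrt{\dim\cD}$ is rational, and $X\mapsto s_{XY}/s_{\one Y}$ is a character of the fusion ring. Since the Gauss sum is positive, the formulas
\[
\rho\mat0{-1}10=s,\qquad \rho\mat1101=t
\]
define a unitary representation $\rho$ of $SL_2(\Z)$ on $\Gr(\cD)$. We will use the following two theorems.

\begin{theorem}[{[KO, Theorem 4.1]}]
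For an \'etale algebra $R$ in $\cD$, the map $\Gr(\cD^0_R)\to\Gr(\cD)$ which forgets the module structure commutes with the action of $SL_2(\Z)$.
\end{theorem}

\begin{theorem}[{[NS], [DLN, Theorem II]}]
Let $N$ be a multiple of $e(\cD)$. Then $\rho$ factors through $SL_2(\Z/N)$, and the entries of $s$ lie in $\Q(\zeta_N)$. If $u\in(\Z/N)^\times$ and $\sigma_u(\zeta_N)=\zeta_N^u$, then
\[
\rho(\diag(u,u^{-1}))=\sigma_u(s)s^{-1}.
\]
\end{theorem}

Write $N=N_pN'$, so that $SL_2(\Z/N)=SL_2(\Z/N_p)\times SL_2(\Z/N')$. The first factor gives a representation $\rho_p$ of $SL_2(\Z_p)$, where $\Z_p$ is the ring of $p$-adic integers. The matrix $t_p=\rho_p\mat1101$ is diagonal with entries $(\theta_X)_p$. Put $\lambda(c)=\mat10c1$. Then
\[
\rho_p(\lambda(c))=s^{-1}t_p^{-c}s,\qquad c\in\Z_p. \tag{1.2}
\]

Next, let $\Rep(G)\subset\cD$ be a Tannakian subcategory. We recall some facts from [DGNO, Section 4] and [Ki]. The category of $\Fun(G)$-modules in $\cD$ is a faithfully graded braided $G$-crossed category $\cD_G=\bigoplus_{g\in G}\cD_g$. We call $\cD_1$ the \emph{neutral component}. For a subgroup $K\subset G$, the category of $\Fun(G/K)$-modules is the equivariantization $(\cD_G)^K$, and the local modules form the subcategory
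\[
\cD(K)=\Big(\bigoplus_{g\in K}\cD_g\Big)^K .
\]
Thus $\cD(G)=\cD$ and $\cD(1)=\cD_1$. The category $\cD(K)$ contains $\Rep(K)$, and $\cD(K)(K')=\cD(K')$ for $K'\subset K$. Conjugate subgroups give equivalent categories.

If $C\subset G$ is cyclic, each simple object $X$ of $\cD(C)$ lies over a single component $\cD_g$. We call $g$ the \emph{degree} of $X$. A character $\chi\in\widehat C$ is an invertible object of $\cD(C)$, and its double braiding with $X$ is the scalar $\chi(g)$. In particular
\[
\theta_{\chi\ot X}=\chi(g)\theta_X. \tag{1.3}
\]

\begin{lemma}
Let $Y$ be a simple object of $\cD$ whose image in $\cD_G$ has a nonzero component in $\cD_g$. Then $\theta_Y$ is the twist of a simple object of degree $g$ in $\cD(\langle g\rangle)$.
\end{lemma}

\begin{proof}
The component in $\cD_g$ is $\langle g\rangle$-equivariant. It is therefore a local direct summand of the free $\Fun(G/\langle g\rangle)$-module on $Y$. Let $M$ be a simple summand of this component. Then $\Hom_\cD(Y,M)\ne0$, so $\theta_Y=\theta_M$.
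\end{proof}

Now let $G=C$ be cyclic, and take $N$ divisible by $|C|$. For $\chi\in\widehat C$ define operators on $\Gr(\cD)$ by
\[
M_\chi X=\chi\ot X,\qquad N_\chi X=\chi(\deg X)X .
\]
All these operators commute. For $x,y\in C$ let $V(x,y)$ be the subspace on which every $M_\chi$ acts by $\chi(x)^{-1}$ and every $N_\chi$ acts by $\chi(y)$. This is the familiar decomposition of the space of a torus into twisted sectors. The sum $\bigoplus_xV(x,y)$ is the span of the simple objects of degree $y$. Set
\[
f_x=\sum_{\chi\in\widehat C}\chi(x)\chi\in V(x,1).
\]

\begin{lemma}
\textup{(i)} $\rho\mat abcd V(x,y)=V(x^ay^b,x^cy^d)$.

\textup{(ii)} If $u\equiv1$ modulo $|C|$, then $\rho(\diag(u,u^{-1}))$ fixes $f_x$.
\end{lemma}

\begin{proof}
(i) By (1.3), $tM_\chi=M_\chi N_\chi t$, and clearly $tN_\chi=N_\chi t$. Hence $tV(x,y)=V(xy,y)$. We have $s_{\chi\ot X,Y}=\chi(\deg Y)^{-1}s_{XY}$, so $sM_\chi=N_\chi^{-1}s$. Transposing gives $sN_\chi=M_\chi s$. Hence $sV(x,y)=V(y^{-1},x)$. This proves (i) for the two generators of $SL_2(\Z)$.

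(ii) The entries $s_{\chi Y}=\chi(\deg Y)^{-1}s_{\one Y}$ are fixed by $\sigma_u$, because $s_{\one Y}$ is rational. So the row of $\sigma_u(s)s^{-1}$ labelled by $\chi$ is the corresponding row of the identity matrix. Since $\sigma_u(s)s^{-1}$ is unitary by Theorem 1.2, it fixes $\chi$.
\end{proof}

We return to an arbitrary group $G$. If $\cD_1$ is pointed, its simple objects form a finite abelian group $A$, which we write additively. The twist is a nondegenerate quadratic form $q:A\to\C^\times$, and $G$ acts on $(A,q)$.

\begin{lemma}
Suppose that $\cD_1$ is pointed, and let $g\in G$. Then $A$ acts transitively on the simple objects of $\cD_g$, with stabilizer $(g-1)A$. The index of $A^g$ in $A$ is a perfect square.
\end{lemma}

\begin{proof}
If $X,Y\in\cD_g$ are simple, then $Y\ot X^*$ lies in $\cD_1$ and so contains some $a\in A$. Hence $Y\cong a\ot X$, and the action is transitive. The crossed braiding gives $a\ot X\cong X\ot a\cong g(a)\ot X$, so the stabilizer contains $(g-1)A$. To get equality we show that $\cD_g$ has $|A^g|$ simple objects.

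Let $C=\langle g\rangle$, and let $X\mapsto\bar X$ be the forgetful functor $\cD(C)\to\cD_G$. Then
\[
\Hom(\bar X,\bar Y)=\bigoplus_{\chi\in\widehat C}\Hom(X,\chi\ot Y). \tag{1.4}
\]
Since $C$ is cyclic, every $C$-invariant simple object has an equivariant structure. So the free $\widehat C$-orbits of simple objects of $\cD(C)$ correspond to the $C$-invariant simple objects of $\bigoplus_{x\in C}\cD_x$. By (1.3), all orbits of degree $g$ are free. It follows that $\dim V(1,g)$ is the number of simple objects of $\cD_g$. Also $\dim V(g,1)$ is the number of free orbits of degree $1$, which is $|A^g|$. The two dimensions agree by Lemma 1.4(i).

Finally, for simple $X\in\cD_g$, the object $X\ot X^*$ is the sum of the elements of the stabilizer of $X$. Therefore $[A:A^g]=d_X^2$, and $d_X$ is an integer.
\end{proof}

\section{The Reduction Theorems}

Fix a prime $p$. Our first theorem says that the $p$-part of the order of the twist is detected on a Sylow subgroup.

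\begin{theorem}
Let $\Rep(G)\subset\cD$ be a Tannakian subcategory, and let $P$ be a Sylow $p$-subgroup of $G$. Then $e(\cD)_p=e(\cD(P))_p$.
\end{theorem}

\begin{proof}
Put $k=e(\cD(P))_p$. We know that $k$ divides $e(\cD)$. By Lemma 1.3, it suffices to show that $t_p^k=1$ on $\Gr(\cD(C))$ for each cyclic subgroup $C\subset G$. Write $C=C_p\times C'$, where $C_p$ is the Sylow $p$-subgroup. After conjugating $P$ we may assume that $C_p\subset P$.

Let $W\subset\Gr(\cD(C))$ be the span of the simple objects with degree in $C_p$. Apply Lemma 1.3 to $\cD(C)$. It shows that the twist of such an object, of degree $g$, is a twist of $\cD(\langle g\rangle)$, which is a condensation of $\cD(P)$. Hence $t_p^k=1$ on $W$.

Let $x,y\in C$, and let $N=N_pN'$ be divisible by $|C|$ and by $e(\cD(C))$. Since $C'$ is cyclic, the Euclidean algorithm gives an element $\gamma\in SL_2(\Z/N')$ which takes the $C'$-component of $(x,y)$ to a pair with trivial second coordinate. Regard $\gamma$ as an element of $SL_2(\Z/N)$. By Lemma 1.4(i), $\rho(\gamma)V(x,y)\subset W$. But $\rho(\gamma)$ commutes with $t_p$, as the two come from different factors of $SL_2(\Z/N)$. So $t_p^k=1$ on $V(x,y)$.
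\end{proof}

The next theorem moves the $p$-part of a pointed neutral component into the group.

\begin{theorem}
Suppose that $\cD$ contains a Tannakian subcategory $\Rep(P)$, where $P$ is a $p$-group, with pointed neutral component. Then $\cD$ contains a Tannakian subcategory $\Rep(\Gamma)$, where $\Gamma$ is a $p$-group, whose neutral component is pointed of dimension prime to $p$.
\end{theorem}

\begin{proof}
Choose $\Rep(\Gamma)\supset\Rep(P)$ maximal among the Tannakian subcategories of $p$-power dimension. Its neutral component is a condensation of that of $\Rep(P)$, so it is pointed. Let $(A,q)$ be the corresponding metric group, and let $B$ be its $p$-primary part. Write $\beta(v,w)=q(v+w)/(q(v)q(w))$, so that $\beta(w,w)=q(w)^2$. We must show that $B=0$. We use three properties of $B$.

(a) \emph{No nonzero $\Gamma$-fixed element $w\in B$ has $q(w)=1$.} Otherwise $w$ generates a $\Gamma$-stable symmetric subcategory of the neutral component, with trivial twist. Its $\Gamma$-equivariantization is a Tannakian subcategory of $\cD$ of dimension $|\Gamma|\cdot|\langle w\rangle|$, which contradicts maximality.

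(b) \emph{$B$ has a Lagrangian subgroup, and in particular $|B|$ is a square.} Indeed, a condensation of the Drinfeld center $\cZ$ has trivial Witt class, and the Witt group of metric groups embeds in that of nondegenerate braided fusion categories [DMNO, Section 5].

(c) \emph{$[B:B^g]$ is a square for all $g\in\Gamma$.} This follows from Lemma 1.5.

Recall that a $p$-group acting on a nonzero finite abelian $p$-group fixes an element of order $p$. Suppose that $B\ne0$.

Let $p$ be odd, and let $v\in B$ be a fixed element of order $p$. By (a), $\beta(v,v)\ne1$, so $B=\langle v\rangle\oplus v^\perp$. Repeating the argument in $v^\perp$, we find that $\Gamma$ acts trivially on $B$. Then (b) contradicts (a).

Let $p=2$. A fixed element $v$ of order $2$ has $q(v)\in\{-1,i,-i\}$. Suppose that $q(v)=\pm i$. Then $B=\langle v\rangle\oplus v^\perp$, and $v^\perp\ne0$ by (b). Take a fixed element $v'\in v^\perp$ of order $2$. By (a), one of $q(v')$ and $q(v+v')$ equals $-1$. So in all cases we may choose $v$ with $q(v)=-1$. Then $v\in v^\perp$, and $\beta$ induces a nondegenerate form on $U=v^\perp/\langle v\rangle$, a group of square order.

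We claim that $U=0$. If not, consider the homomorphism $w\mapsto\beta(w,w)\in\{\pm1\}$ on the $2$-torsion of $U$. If it were injective, $U$ would be cyclic and its subgroup of order $2$ would split off, so that $|U|=2$. Hence its kernel is nonzero and contains a nonzero fixed element. The two preimages $w$ and $w+v$ of this element satisfy $q(w)=\pm1$ and $q(w+v)=-q(w)$. Since $\Gamma$ preserves $q$, it fixes both. This contradicts (a), and proves the claim.

Thus $|B|=4$. Let $\{0,w\}$ be a Lagrangian subgroup. Then $B=\{0,v,w,w+v\}$. By (a), some $g\in\Gamma$ moves $w$, and so $B^g=\{0,v\}$. This contradicts (c).
\end{proof}

We now describe the twists in the situation provided by Theorem 2.2.

\begin{theorem}
Let $\Rep(\Gamma)\subset\cD$ be a Tannakian subcategory, where $\Gamma$ is a $p$-group, whose neutral component is pointed of dimension prime to $p$. Let $g\in\Gamma$ have order $m$, and let $C=\langle g\rangle$. Then:

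\textup{(i)} The root of unity $\alpha(g)=(\theta_X^m)_p$ is the same for all simple objects $X$ of degree $g$ in $\cD(C)$. In particular $\alpha(1)=1$.

\textup{(ii)} In $\Gr(\cD(C))$ one has $\rho_p(\lambda(m))f_g=\alpha(g)^{-1}f_g$.

\textup{(iii)} If $j$ divides $m$ and $\alpha(g^j)=1$, then $\alpha(g)^j=1$.
\end{theorem}

\begin{proof}
(i) Let $X$ and $Y$ be simple of degree $g$. By (1.3) and (1.4), $\bar X$ and $\bar Y$ are simple. Since $|A|$ is prime to $p$, we have $A=A^g\oplus(g-1)A$. By Lemma 1.5, $\bar Y\cong a\ot\bar X$ for some $a\in A^g$.

The invertible objects of $\cD(C)$ lying over $A^g$ form an abelian extension of $A^g$ by the $p$-group $\widehat C$. So $a=\bar b$ for an invertible object $b$ whose order $r$ is prime to $p$. By (1.4), $Y\cong\chi\ot b\ot X$ for some $\chi\in\widehat C$. Therefore
\[
\theta_Y=\chi(g)\,\kappa\,\theta_b\,\theta_X,
\]
where $\kappa$ is the double braiding of $b$ with $X$. Here $\chi(g)^m=1$ and $\kappa^r=1$. Also $\theta_b^{2r}=1$, and $\theta_b^r=1$ if $r$ is odd. So $\kappa\theta_b$ has order prime to $p$, and (i) follows.

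(ii) By Lemma 1.4(i), $sf_g$ is a combination of simple objects of degree $g$. Now use (i) and (1.2).

(iii) We may assume that $m>1$. Then $u=1+m$ is a unit in $\Z_p$. Put $k=m/j$, the order of $g^j$.

By Lemma 1.4(i), the vector $\rho_p(\lambda(j))f_g$ lies in $V(g,g^j)$, so it is a combination of simple objects of degree $g^j$. Apply Lemma 1.3 to $\cD(C)$, and part (i) to $g^j$. We find that $t_p^k$ multiplies this vector by $\alpha(g^j)$. Thus $f_g$ is an eigenvector, with eigenvalue $\alpha(g^j)$, of the image under $\rho_p$ of
\[
\lambda(-j)\begin{pmatrix}1&k\\0&1\end{pmatrix}\lambda(j)
=\begin{pmatrix}1+m&k\\-jm&1-m\end{pmatrix}
=\lambda(-jm/u)\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}
\begin{pmatrix}1&k/u\\0&1\end{pmatrix}.
\]
The last factor fixes $f_g$, because $\theta_\chi=1$ for all $\chi\in\widehat C$. The middle factor fixes $f_g$ by Lemma 1.4(ii). By (ii), the first factor multiplies $f_g$ by $\alpha(g)^{j/u}$. Hence $\alpha(g^j)=\alpha(g)^{j/u}$, which proves (iii).
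\end{proof}

When the neutral component is trivial, $\cD$ is the center of a category $\mathrm{Vec}_\Gamma^\omega$, and $\alpha(g)$ records the restriction of $\omega$ to $\langle g\rangle$. The relation between such restrictions and the exponent was studied by Natale [Na1]. In Theorem 2.3 no cocycle is given, and the modular representation takes its place.

\section{The exponent in characteristic zero}

Let $H_1=H$ and $H_2=H^{*cop}$, regarded as Hopf subalgebras of $D(H)$. The universal $R$-matrix $\sum_jh_j\ot h^j$ lies in $H_1\ot H_2$. Let $\Lambda_i\in H_i$ be the integral with $\varepsilon(\Lambda_i)=1$. Then $\Lambda=\Lambda_1\Lambda_2=\Lambda_2\Lambda_1$ is the normalized integral of $D(H)$ [R]. An algebra in $\cZ$ is a $D(H)$-module algebra, so it is in particular an ordinary algebra over $\C$.

\begin{proposition}
Let $R$ be an \'etale algebra in $\cZ$. Let $\Gamma$ be a $p$-group acting on $R$ by algebra automorphisms in $\cZ$, and suppose that $\dim R^\Gamma$ is prime to $p$. Then:

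\textup{(i)} For $i=1,2$, the algebra $R^{H_i}$ is central in $R$ and is spanned by its set $E_i$ of primitive idempotents.

\textup{(ii)} There are $\Gamma$-orbits $O_i\subset E_i$ such that $\Gamma$ acts transitively on $O_1\times O_2$.
\end{proposition}

\begin{proof}
(i) Commutativity of $R$ in $\cZ$ means that $xy=\sum_j(h^jy)(h_jx)$. If $x\in R^{H_1}$ or $y\in R^{H_2}$, this gives $xy=yx$. Since $R$ is separable in $\cZ$, it is separable over $\C$. So every subalgebra of its center is a product of copies of $\C$.

(ii) Since $R^{D(H)}=\C$, we can define a $\Gamma$-invariant functional $\varphi$ on $R$ by $\Lambda x=\varphi(x)1$. Let $x\in R^{H_1}$ and $y\in R^{H_2}$. Then $\Lambda_1y=\Lambda y$ and $\Lambda_2x=\Lambda x$. Hence
\[
\Lambda(xy)=\Lambda_2\big(x\,\Lambda_1y\big)=\varphi(y)\Lambda_2x,
\]
that is,
\[
\varphi(xy)=\varphi(x)\varphi(y). \tag{3.1}
\]

The subalgebra $R_0=R^\Gamma$ is stable under $D(H)$. Let $L_x$ be left multiplication by $x$ on $R_0$. Then $L_{hx}=\sum h^{(1)}L_xS(h^{(2)})$ for $h\in D(H)$. Since $S^2=I$, the functional $x\mapsto\operatorname{tr}L_x$ is $D(H)$-invariant, and so it equals $(\dim R_0)\varphi$. For an idempotent $f\in R_0$ we obtain
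\[
\varphi(f)=\dim(fR_0)/\dim R_0\in\Z_{(p)}. \tag{3.2}
\]

For a $\Gamma$-orbit $O\subset E_i$ put $\varphi(O)=\sum_{x\in O}\varphi(x)$. By (3.2) these numbers lie in $\Z_{(p)}$, and for each $i$ their sum is $1$. So there is an orbit $O_i\subset E_i$ for which $\varphi(O_i)$ is a unit of $\Z_{(p)}$.

Let $\Omega\subset O_1\times O_2$ be a $\Gamma$-orbit. By (i), $f=\sum_{(x,y)\in\Omega}xy$ is an idempotent, and it lies in $R_0$. By (3.1) and the $\Gamma$-invariance of $\varphi$,
\[
\varphi(f)=\frac{|\Omega|}{|O_1||O_2|}\,\varphi(O_1)\varphi(O_2).
\]
By (3.2), the fraction lies in $\Z_{(p)}$. It is also a power of $p$ which is at most $1$. Hence $\Omega=O_1\times O_2$.
\end{proof}

\begin{theorem}
Let $H$ be a weakly group-theoretical semisimple Hopf algebra over $\C$. Then $\exp(H)$ divides $\dim H$.
\end{theorem}

\begin{proof}
The category $\cZ$ is integral, and it is weakly group-theoretical by [ENO2, Proposition 4.1]. Natale's theorem [Na2] says that the core of an integral weakly group-theoretical braided fusion category is pointed. That is, a maximal Tannakian subcategory $\Rep(G)\subset\cZ$ has pointed neutral component.

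Fix a prime $p$, let $P$ be a Sylow $p$-subgroup of $G$, and let $\cD=\cZ(P)$. By (1.1) and Theorem 2.1, it suffices to prove that $e(\cD)_p$ divides $n_p$. Choose $\Rep(\Gamma)\subset\cD$ as in Theorem 2.2. Its neutral component has dimension $\big(n/([G:P]|\Gamma|)\big)^2$, and this is prime to $p$. Hence
\[
|\Gamma|=n_p .
\]

Let $R$ be the algebra $\Fun(\Gamma)\in\cD$, regarded as an \'etale algebra in $\cZ$. The group $\Gamma$ acts on $R$ by right translations. The algebra $R^\Gamma$ is the unit object $\Fun(G/P)$ of $\cD$, so its dimension is prime to $p$. Let $E_i$ and $O_i$ be as in Proposition 3.1, and let $\alpha$ be as in Theorem 2.3.

We claim that
\[
\alpha(g)=1\quad\text{if $g\in\Gamma$ fixes a point of $E_1$ or of $E_2$.} \tag{3.3}
\]
Let $\mathcal L_i\in\cZ$ be the module coinduced from the trivial $H_i$-module. It is a connected commutative separable algebra of dimension $n$ [DMNO, Lemma 3.5], and a simple module $X$ occurs in it with multiplicity $\dim X^{H_i}$. The Drinfeld element $\sum_jS(h^j)h_j$ is central, and it fixes $H_1$-invariant vectors and $H_2$-invariant covectors. So $\mathcal L_i$ has trivial twist, and it is \'etale.

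The condensation of $\cZ$ by $\mathcal L_i$ has dimension $1$. By Theorem 1.1, the class of $\mathcal L_i$ is therefore fixed by $SL_2(\Z)$. Since $\rho$ is unitary, the functional $X\mapsto\dim X^{H_i}$ on $\Gr(\cZ)$ is invariant.

Let $C=\langle g\rangle$. The category $\cD(C)$ is the condensation of $\cZ$ by $R^C$. By Theorem 1.1 again, the functional $a_i(M)=\dim M^{H_i}$ on $\Gr(\cD(C))$ is invariant. The invertible objects $\chi\in\widehat C$ of $\cD(C)$ are the isotypic components of $R$ under $C$. Hence $a_i(f_g)$ is the trace of $g^{\pm1}$ on $R^{H_i}$, which is the number of fixed points of $g$ in $E_i$. If this number is nonzero, Theorem 2.3(ii) and the invariance of $a_i$ give $\alpha(g)=1$. This proves (3.3).

Now let $Y$ be a simple object of $\cD$. By Lemma 1.3, $\theta_Y$ is the twist of a simple object of degree $g$ in $\cD(\langle g\rangle)$, for some $g\in\Gamma$. If $m$ is the order of $g$, then $(\theta_Y^m)_p=\alpha(g)$.

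Let $r_1\le r_2$ be the sizes of the two orbits $O_1,O_2$, arranged in increasing order. The cycles of $g$ on an orbit of size $r_i$ have $p$-power length at most $r_i$. So $g^{r_i}$ fixes that orbit pointwise. Put $j=\min(m,r_1)$. Then $\alpha(g^j)=1$ by (3.3), and Theorem 2.3(iii) gives $\alpha(g)^j=1$. Thus $(\theta_Y^{mr_1})_p=1$.

On the other hand, $g^{r_2}$ fixes $O_1\times O_2$ pointwise. By transitivity, the stabilizer of a point of $O_1\times O_2$ has order $|\Gamma|/(r_1r_2)$. Hence $m$ divides $|\Gamma|/r_1$, so $mr_1$ divides $|\Gamma|=n_p$. Therefore $(\theta_Y^{n_p})_p=1$, as required.
\end{proof}

For group-theoretical $H$, this theorem is due to Li [Li], who derives it from a bound on the exponent of a factorized finite group. The last two paragraphs of the proof are an estimate of that kind. What is new is the construction of a factorized group for a Hopf algebra which does not come with one, and the control of the twists in terms of this group.

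\begin{remark}
The theorem fails for quasi-Hopf algebras. If $\omega$ generates $H^3(\Z/n,\C^\times)$, the twist of the center of $\mathrm{Vec}_{\Z/n}^\omega$ has order $n^2$. Section 2 applies to this center without change. What is missing is Proposition 3.1, which needs the pair of Hopf subalgebras $H_1,H_2$.
\end{remark}

\section{Lifting Morita Equivalences}

Let $H$ be a finite-dimensional semisimple and cosemisimple Hopf algebra over an algebraically closed field $k$. We call $H$ \emph{weakly group-theoretical} if there is a separable algebra $Q$ in $\Rep(H)$ whose bimodules in $\Rep(H)$ form a nilpotent fusion category. In characteristic zero this is the definition of [ENO2]. Over an arbitrary field we impose the condition after passing to the algebraic closure. Nilpotency of a fusion category depends only on its Grothendieck ring.

Let $k$ have characteristic $\ell>0$. Let $\cO=W(k)$ be its ring of Witt vectors, and let $F$ be an algebraic closure of the fraction field of $\cO$.

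\begin{theorem}[{[EG1, Theorems 2.1 and 3.1]}]
There is a Hopf algebra $\bar H$ over $\cO$, free as an $\cO$-module, with $\bar H/\ell\bar H\cong H$. As an algebra, $\bar H$ is a product of matrix algebras over $\cO$. The Hopf algebra $H_0=\bar H\ot_\cO F$ is semisimple, and $S^2=I$ in $H$, $\bar H$ and $H_0$.
\end{theorem}

We need the following complement. Related lifting results for fusion categories and their Brauer--Picard groups are proved in [ENO1, Section 9] and [E].

\begin{theorem}
Let $Q$ be a separable algebra in $\Rep(H)$ whose bimodules form a fusion category. Then $Q$ lifts to an $\bar H$-module algebra $\bar Q$ which is free over $\cO$. The algebra $Q_0=\bar Q\ot_\cO F$ is separable in $\Rep(H_0)$, and its bimodules form a fusion category with the same Grothendieck ring. In particular, if $H$ is weakly group-theoretical, then so is $H_0$.
\end{theorem}

\begin{proof}
Since $\bar H$ is a product of matrix algebras, every $H$-module lifts to an $\cO$-free $\bar H$-module, and every homomorphism between the reductions of two such modules lifts. Choose a lift $\bar Q$ of the module $Q$.

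Suppose that $\mu_r:\bar Q\ot\bar Q\to\bar Q$ is an $\bar H$-linear lift of the product of $Q$ which is associative modulo $\ell^r$. Such a map exists for $r=1$. Write
\[
\mu_r(\mu_r\ot I)-\mu_r(I\ot\mu_r)=\ell^rc .
\]
The reduction of $c$ modulo $\ell$ is a $3$-cocycle in the Hochschild complex $\Hom_H(Q^{\ot\bullet},Q)$. This complex computes $\mathrm{Ext}^\bullet(Q,Q)$ in the category of $Q$-bimodules in $\Rep(H)$. That category is semisimple, so the cocycle is a coboundary. Adding to $\mu_r$ a suitable lift of a $2$-cochain, multiplied by $\ell^r$, gives a map $\mu_{r+1}$ which is associative modulo $\ell^{r+1}$. The limit of the $\mu_r$ is an associative product on $\bar Q$.

Lift $1\in Q^H$ to an idempotent of $\bar Q^{\bar H}$. Left and right multiplication by it are idempotent operators congruent to the identity modulo $\ell$. So they equal the identity, and $\bar Q$ has a unit.

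Consider the $\bar Q$-bimodules in the category of finitely generated $\bar H$-modules. The free bimodule $T=\bar Q\ot\bar H\ot\bar Q$ satisfies $\Hom(T,M)=M$ for every bimodule $M$. Hence these bimodules are the finitely generated modules over $B=\End(T)^{op}$, which is free over $\cO$. The same description holds after reduction modulo $\ell$ and after extension of scalars to $F$.

The algebra $B/\ell B$ is semisimple, so $B$ is a product of matrix algebras over $\cO$. Thus the simple $Q$-bimodules lift to $\cO$-free bimodules $M_1,\dots,M_d$, and every $\cO$-free bimodule is a direct sum of these. The category of $Q_0$-bimodules is semisimple, with simple objects $M_i\ot_\cO F$. In particular $Q_0$ is separable. Since $Q$ is a simple bimodule, $\bar Q$ is one of the $M_i$, and so $Q_0$ is simple as well.

Finally, $M_i$ is a direct summand of a sum of copies of $T$. Hence $M_i\ot_{\bar Q}M_j$ is a summand of a sum of copies of $\bar Q\ot\bar H\ot M_j$, and so it is $\cO$-free. It is therefore a sum of the $M_h$, and the multiplicities can be read off either modulo $\ell$ or over $F$. So the two Grothendieck rings coincide.
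\end{proof}

\section{Applications to Kashina's conjecture}

\begin{theorem}
Let $H$ be a finite-dimensional semisimple and cosemisimple Hopf algebra over any field $k$. If $H$ is weakly group-theoretical, then $\exp(H)$ divides $\dim H$.
\end{theorem}

\begin{proof}
The exponent does not change under field extension, so we may take $k$ algebraically closed. In characteristic zero, $H$, the algebra $Q$ and its simple bimodules are all defined over a countable algebraically closed subfield. This subfield embeds in $\C$, and Theorem 3.2 applies.

Let $k$ have characteristic $\ell>0$. By Theorem 4.2, $H_0$ is weakly group-theoretical. Hence $\exp(H_0)$ divides $n=\dim H_0=\dim H$. The identity $\sum h^{(1)}\cdots h^{(n)}=\varepsilon(h)1$ says that the identity map has order dividing $n$ under convolution. It holds in $H_0$, so it holds in the subring $\bar H$, and then in the quotient $H$.
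\end{proof}

The last argument shows that $\exp(H)$ divides $\exp(H_0)$ for every semisimple and cosemisimple $H$. Since lifting preserves the dimension, any numerical criterion for being weakly group-theoretical in characteristic zero gives the conjecture over all fields.

\begin{corollary}
Let $H$ be a semisimple and cosemisimple Hopf algebra of dimension $p^aq^b$ over any field, where $p$ and $q$ are primes. Then $\exp(H)$ divides $p^aq^b$.
\end{corollary}

\begin{proof}
By Theorem 4.1 we may assume that the characteristic is zero. A fusion category of Frobenius--Perron dimension $p^aq^b$ is solvable, and hence weakly group-theoretical [ENO2, Theorem 1.6]. Now apply Theorem 5.1.
\end{proof}

This was known in dimensions $p^a$, $pq$ and $pq^2$ [Li], where all semisimple Hopf algebras are group-theoretical. The corollary includes Nikshych's Hopf algebras of dimension $4p^2$ [Ni], which are not group-theoretical.

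\begin{corollary}
Kashina's conjecture holds for all semisimple and cosemisimple Hopf algebras of dimension less than $84$, over any field.
\end{corollary}

\begin{proof}
Again we may assume that the characteristic is zero. An integer less than $84$ has at most two prime factors, or is a product of three distinct primes, or equals $60$. The first case is Corollary 5.2. In the other two cases every integral fusion category of that dimension is weakly group-theoretical [ENO2, Section 9], and Theorem 5.1 applies.
\end{proof}

This was known in dimensions less than $36$ [Li].

\end{document}
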